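\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[scale=.75]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dd}{\mathrm{d}}

\title[Exponential decay for boundary-driven finite volume schemes]{A short proof of exponential decay for finite volume schemes for boundary-driven convection-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

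\begin{abstract}
We revisit a theorem of Chainais-Hillairet and Herda on two-point finite volume schemes (upwind, centered, Scharfetter-Gummel and the other $B$-schemes) for Fokker-Planck equations with non-homogeneous Dirichlet and no-flux boundary conditions. We give a short and complete proof of the entropy inequalities, of the uniform bounds and of the exponential convergence to the discrete steady state. The mesh-independent upper and lower bounds on the steady state, which so far required two separate De Giorgi arguments, are obtained together, without iteration and with explicit constants. The entropy inequalities follow from one algebraic identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the long-time behavior of finite volume discretizations of convection-diffusion equations in a bounded domain, when the density is prescribed on one part of the boundary and the remaining part is impermeable. In general the steady state of such a problem carries a non-zero current and is not given by any formula.

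Entropy methods are a standard way of quantifying convergence to a steady state, see \cite{Jungel}. They were extended to boundary-driven problems by Bodineau, Lebowitz, Mouhot and Villani \cite{BLMV}, and Filbet and Herda \cite{FH} designed a scheme, built on a precomputed steady state, which inherits their entropy inequalities. Chainais-Hillairet and Herda then showed that no special design is needed. Their main result \cite[Theorem~2.7]{CH} states that every $B$-scheme, in the sense of \cite{CD}, dissipates all the $\phi$-entropies relative to its own steady state, has uniformly bounded solutions, and converges exponentially fast at a rate independent of the mesh. Nonlinear schemes, with boundary data at thermal equilibrium, were later studied in \cite{CCHK}.

To our knowledge, the simplest available proof of this theorem is spread over three papers. In \cite{CH}, solvability is deduced from the theory of M-matrices. The entropy inequality is obtained there by rewriting the flux in upwind form and comparing it with an auxiliary centered flux, defined through the $\phi$-means of \cite{FH}. The hardest ingredient is that the discrete steady state is bounded from above and away from zero independently of the mesh, although the steady problem is not coercive and constants are not barriers for it. The uniformity of all the estimates rests on this fact, whose proof is only outlined in \cite[Proposition~2.4]{CH}. For the lower bound the reader is asked to adapt the De Giorgi argument of Chainais-Hillairet, Merlet and Vasseur \cite{CMV}, written for gradient fields in dimension two. The upper bound was worked out afterwards in \cite{CH2}, for unit diffusion and with additional source terms. That proof combines an energy estimate, a nonlinear recursion on dyadic levels, and a rescaling with a second estimate in order to meet the smallness condition of the recursion.

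Here we prove the whole theorem, bounds on the steady state included, by inserting suitable test functions into a single summation by parts formula.
\begin{itemize}
\item The indicator function of a set of cells gives solvability, positivity and the comparison principle.
\item The reciprocal of the truncated steady state gives a level set estimate for $\ln f^\infty$. This estimate has the same form at every level, and the same form for truncations from above and from below. A first-order differential inequality then yields both bounds at once. No iteration or smallness condition is involved, and the constants are explicit.
\item The entropy variable and its Legendre companion give an exact formula for the entropy production, with no splitting of the flux and no auxiliary flux.
\end{itemize}
The only results that we take from the literature are the Sobolev-Poincar\'e and trace inequalities for functions of bounded variation.

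Several of these tools are classical. Testing an equation with the reciprocal of its solution goes back to Moser \cite{Moser}, and logarithmic estimates for non-coercive problems are used by Droniou \cite{Droniou}. The closest computation to ours is the energy estimate of \cite{CH2}: the test function used there at the first dyadic level is our test function for the upper bound at level $s=1$, and the edges are counted in the same way. The differential inequality is that of Ladyzhenskaya and Ural'tseva \cite[Chapter~2, Lemma~5.1]{LU}. Expressing the entropy production through Bregman divergences is standard for Markov chains, see \cite[Section~8]{KMS}, and for general relative entropies \cite{MMP}. The final use of the Poincar\'e inequality is as in \cite{FH,CH}. Our contribution is the scale-invariant, two-sided form of the level set estimate, and the short proof which results from putting these pieces together.

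\subsection*{Outline}
Section~\ref{sec:fpe} contains the proof of the main result, Theorem~\ref{theo:fpe}. The bounds on the steady state are the object of Proposition~\ref{p:steady}. For completeness, Section~\ref{sec:pme} derives the companion result of \cite{CH} on porous medium equations with the same tools. Section~\ref{sec:conclusion} gathers a few final comments.

\section{Fokker-Planck equations}\label{sec:fpe}

Let $\Omega\subset\R^d$ be a bounded connected polyhedral (Lipschitz) domain, with $\partial\Omega=\Gamma_D\cup\Gamma_N$ and $m(\Gamma_D)>0$. The symbol $m(\cdot)$ stands for both volume and surface measure. Constants depending on $\Omega$ are allowed to depend on this partition of its boundary. The problem to be discretized is
\[
\left\{
\begin{array}{ll}
\partial_t f+\nabla\cdot(\bU f-a\nabla f)=0&\text{in }\R_+\times\Omega,\\[.3em]
f=f^D&\text{on }\R_+\times\Gamma_D,\\[.3em]
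(\bU f-a\nabla f)\cdot\bn=0&\text{on }\R_+\times\Gamma_N,
\end{array}
\right.
\]
with a non-negative initial condition. The data do not depend on time and satisfy $|\bU|\leq V$, $a\geq\alpha>0$ and $0<m^D\leq f^D\leq M^D$. Nothing is assumed on the divergence of $\bU$.

\subsection{Numerical schemes}

\subsubsection{Mesh and time discretization}
We work on an admissible mesh in the sense of \cite[Definition~9.1]{EGH}, with cells $K\in\T$ and points $\bx_K\in K$. The set of edges of $K$ is $\E_K$, and each boundary edge lies either in $\Gamma_D$ or in $\Gamma_N$. Let $d_{K,\sigma}$ be the distance from $\bx_K$ to the hyperplane containing $\sigma\in\E_K$. We set $d_\sigma=|\bx_K-\bx_L|$ if $\sigma$ separates the cells $K$ and $L$, and $d_\sigma=d_{K,\sigma}$ if $\sigma$ is a boundary edge. The transmissibility is $\tau_\sigma=m(\sigma)/d_\sigma$. We assume that, for some $\xi>0$,
\begin{equation}\label{h:mesh}\tag{H1}
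d_{K,\sigma}\geq\xi\,d_\sigma\quad\text{for all }K\in\T,\ \sigma\in\E_K.
\end{equation}
The time step is $\Delta t>0$, and $t^n=n\Delta t$.

It is convenient to view the mesh as a connected graph. Its \emph{nodes} are the cells, together with one \emph{Dirichlet node} for each edge in $\Gamma_D$. Every interior or Dirichlet edge joins two nodes, and we write $\sigma=K|L$ in both cases. Edges in $\Gamma_N$ carry no flux and are discarded. Thus $\sum_\sigma$ is a sum over interior and Dirichlet edges, each counted once, while $\sum_K$ is a sum over cells.

We denote by $\X$ the space of real functions on the nodes, and by $\X_0$ the subspace of those vanishing at the Dirichlet nodes. Norms and level sets of $v\in\X$ are those of the piecewise constant function equal to $v_K$ on each cell $K$. The cones with apex $\bx_K$ based on the edges of $K$ partition $K$, so that $\sum_{\sigma\in\E_K}m(\sigma)d_{K,\sigma}=d\,m(K)$. By \eqref{h:mesh}, it follows that
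\begin{equation}\label{e:vol}
\sum_\sigma m(\sigma)\,d_\sigma\,(z_K+z_L)\ \leq\ \frac d\xi\,\|z\|_{L^1}\quad\text{for all non-negative }z\in\X_0.
\end{equation}

The next inequalities are well known \cite{BCF}. We recall their derivation.

\begin{lem}\label{l:func}
There are constants $C_S$ and $C_P$, depending only on $\Omega$, such that for all $v\in\X_0$
\begin{align}
\|v\|_{L^1}&\leq C_S\,m(\{v\neq0\})^{1/d}\sum_\sigma m(\sigma)\,|v_K-v_L|,\label{e:sob}\\
\|v\|_{L^2}^2&\leq\frac{C_P}{\xi}\sum_\sigma\tau_\sigma\,(v_K-v_L)^2.\label{e:poinc}
\end{align}
\end{lem}

\begin{proof}
The Sobolev-Poincar\'e and trace inequalities \cite[Chapter~3]{AFP} state that any $v\in BV(\Omega)$, with mean value $\bar v$, satisfies
\[
\|v-\bar v\|_{L^{d/(d-1)}(\Omega)}+\|v-\bar v\|_{L^1(\partial\Omega)}\leq C(\Omega)\,|Dv|(\Omega).
\]
Since $m(\Gamma_D)|\bar v|\leq\|v\|_{L^1(\Gamma_D)}+\|v-\bar v\|_{L^1(\partial\Omega)}$, we get
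$\|v\|_{L^{d/(d-1)}}\leq C_S\big(|Dv|(\Omega)+\|v\|_{L^1(\Gamma_D)}\big)$.
For the piecewise constant function defined by $v\in\X_0$, the last bracket equals $\sum_\sigma m(\sigma)|v_K-v_L|$, and H\"older's inequality gives \eqref{e:sob}. Applying \eqref{e:sob} to $v^2$, then the Cauchy-Schwarz inequality and \eqref{e:vol} with $z=v^2$, we find
\[
\|v\|_{L^2}^2\leq C_S\,m(\Omega)^{1/d}\Big(\sum_\sigma\tau_\sigma(v_K-v_L)^2\Big)^{1/2}\Big(\frac{2d}{\xi}\,\|v\|_{L^2}^2\Big)^{1/2}.
\]
This is \eqref{e:poinc} with $C_P=2d\,C_S^2\,m(\Omega)^{2/d}$.
\end{proof}

\subsubsection{Discrete data}
Each edge $\sigma=K|L$ carries velocities $U_{K,\sigma}=-U_{L,\sigma}$ and a diffusion coefficient $a_\sigma$, and each Dirichlet edge carries a boundary value $f^D_\sigma$. They are only required to satisfy
\begin{equation}\label{h:data}\tag{H2}
|U_{K,\sigma}|\leq V,\qquad a_\sigma\geq\alpha>0,\qquad 0<m^D\leq f^D_\sigma\leq M^D.
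\end{equation}

\subsubsection{Definition of the schemes}
Let $B:\R\to\R$ and $\beta>0$ be such that
\begin{equation}\label{h:B}\tag{H3}
B(-x)-B(x)=x\ \text{ for all }x\in\R,\qquad B\big(|U_{K,\sigma}|\,d_\sigma/a_\sigma\big)\geq\beta\ \text{ for all }\sigma.
\end{equation}
In \cite{CH} the function $B$ is moreover positive and Lipschitz continuous. The second condition is then automatic, with $\beta$ the minimum of $B$ on $[0,V\operatorname{diam}(\Omega)/\alpha]$. This covers the upwind scheme, $B(x)=1+\max(-x,0)$, and the Scharfetter-Gummel scheme, $B(x)=x/(e^x-1)$. For the centered scheme, $B(x)=1-x/2$, the second condition is the usual restriction on the cell P\'eclet number.

For each end $K$ of an edge $\sigma=K|L$, and for $g\in\X$, we define
\[
q_{K,\sigma}=\tau_\sigma\,a_\sigma\,B\big(-U_{K,\sigma}\,d_\sigma/a_\sigma\big),\qquad
F_{K,\sigma}(g)=q_{K,\sigma}\,g_K-q_{L,\sigma}\,g_L=-F_{L,\sigma}(g).
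\]
By \eqref{h:B} we have $q_{K,\sigma}-q_{L,\sigma}=m(\sigma)U_{K,\sigma}$ and $B(-|x|)\geq B(|x|)$. Hence
\begin{equation}\label{e:q}
\min(q_{K,\sigma},q_{L,\sigma})\geq\alpha\beta\,\tau_\sigma,\qquad|q_{K,\sigma}-q_{L,\sigma}|\leq V\,m(\sigma).
\end{equation}
For a cell $K$, let $(\A g)_K$ be the sum of the fluxes $F_{K,\sigma}(g)$ over its interior and Dirichlet edges. The $B$-scheme is
\begin{equation}\label{e:scheme}
m(K)\,\frac{f_K^{n+1}-f_K^n}{\Delta t}+(\A f^{n+1})_K=0\quad\text{for all }K\in\T,\ n\geq0,
\end{equation}
where each $f^n\in\X$ takes the values $f^D_\sigma$ at the Dirichlet nodes. Since fluxes are antisymmetric, we have the summation by parts formula
\begin{equation}\label{e:sbp}
\sum_K v_K\,(\A g)_K=\sum_\sigma F_{K,\sigma}(g)\,(v_K-v_L)\quad\text{for all }g\in\X,\ v\in\X_0.
\end{equation}
Each term on the right is unchanged if $K$ and $L$ are exchanged, so the ends of an edge may be labelled as we please.

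\begin{lem}\label{l:min}
Let $\lambda\geq0$, and let $g\in\X$ satisfy $\lambda\,m(K)g_K+(\A g)_K\geq0$ for all $K\in\T$. If $g\geq0$ (resp.\ $g>0$) at the Dirichlet nodes, then $g\geq0$ (resp.\ $g>0$) at all nodes. In particular, the system $\lambda\,m(K)g_K+(\A g)_K=b_K$, $K\in\T$, has a unique solution for any right-hand side and any Dirichlet values.
\end{lem}

\begin{proof}
Let $S$ be the set of nodes where $g<0$ (resp.\ $g\leq0$). It contains no Dirichlet node. Summing the inequalities over $S$ and using \eqref{e:sbp} with $v=\mathbf 1_S$, we get
\[
0\ \leq\ \lambda\sum_{K\in S}m(K)\,g_K+\sum_{\sigma=K|L,\ K\in S,\ L\notin S}\big(q_{K,\sigma}\,g_K-q_{L,\sigma}\,g_L\big).
\]
The first sum is non-positive and every term of the second one is negative. Hence no edge leaves $S$, and $S$ is empty because the graph is connected. Applying this to $\pm g$ shows that the homogeneous system, which is square, has only the zero solution.
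\end{proof}

\subsection{Discrete steady state}

A steady state of \eqref{e:scheme} is a function $f^\infty\in\X$ with Dirichlet values $f^D_\sigma$ such that $\A f^\infty=0$.

\begin{prop}\label{p:steady}
Under \eqref{h:mesh}--\eqref{h:B}, there is a unique steady state, and for all $K\in\T$
\begin{equation}\label{e:bounds}
m^D e^{-\Lambda}\ \leq\ f_K^\infty\ \leq\ M^De^{\Lambda},\qquad\text{where}\quad
\Lambda=d(d+1)\,C_S\,m(\Omega)^{1/d}\,\frac{V}{\xi\alpha\beta}.
\end{equation}
\end{prop}

\begin{proof}
Lemma~\ref{l:min} with $\lambda=0$ gives existence, uniqueness and positivity. We write $f=f^\infty$ and treat the two bounds simultaneously. For $t\geq0$, define $u$, $s$ and $g$ by either one of the two lines
\[
\begin{array}{llll}
u=\ln(f/M^D),\quad&s=M^De^{t},\quad&g=\max(f,s)\quad&\text{(upper bound)},\\[.3em]
u=\ln(m^D/f),&s=m^De^{-t},&g=\min(f,s)&\text{(lower bound)}.
\end{array}
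\]
We have to prove that $u\leq\Lambda$. Set $w=(u-t)^+$ and $\mu(t)=m(\{u>t\})$. Then $w\in\X_0$, and $\ln g=\ln s\pm w$, with the sign $+$ on the first line and $-$ on the second.

\smallskip
\emph{Step 1: Level set estimate.}
Let $\delta_\sigma=|w_K-w_L|$. Consider an edge with $\delta_\sigma>0$, labelled so that $g_K>g_L$, that is $g_K=e^{\delta_\sigma}g_L$. Then $f_K\geq g_K$ and $f_L\leq g_L$. Indeed, on the first line $g_K>s$ forces $f_K=g_K$, while $f\leq g$ everywhere; on the second line $g_L<s$ forces $f_L=g_L$, while $f\geq g$ everywhere. Therefore, by \eqref{e:q},
\[
F_{K,\sigma}(f)\ \geq\ q_{K,\sigma}(g_K-g_L)+(q_{K,\sigma}-q_{L,\sigma})\,g_L\ \geq\ \alpha\beta\,\tau_\sigma(g_K-g_L)-V\,m(\sigma)\,g_L.
\]
We multiply by $1/g_L-1/g_K>0$ and use $e^\delta-2+e^{-\delta}\geq\delta^2$ and $1-e^{-\delta}\leq\delta$. This gives
\[
F_{K,\sigma}(f)\Big(\frac1{g_L}-\frac1{g_K}\Big)\ \geq\ \alpha\beta\,\tau_\sigma\,\delta_\sigma^2-V\,m(\sigma)\,\delta_\sigma,
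\]
which also holds trivially if $\delta_\sigma=0$. The left-hand sides add up to zero, by \eqref{e:sbp} with the test function $v=1/s-1/g\in\X_0$. Hence
$\alpha\beta\sum_\sigma\tau_\sigma\delta_\sigma^2\leq V\sum_\sigma m(\sigma)\delta_\sigma$.
An edge with $\delta_\sigma>0$ has an end where $w>0$. The Cauchy-Schwarz inequality and \eqref{e:vol} with $z=\mathbf 1_{\{w>0\}}$ thus yield
\[
\Big(\sum_\sigma m(\sigma)\delta_\sigma\Big)^2
\leq\Big(\sum_\sigma\tau_\sigma\delta_\sigma^2\Big)\Big(\sum_{\delta_\sigma>0}m(\sigma)d_\sigma\Big)
\leq\frac{V}{\alpha\beta}\Big(\sum_\sigma m(\sigma)\delta_\sigma\Big)\,\frac d\xi\,\mu(t).
\]
So $\sum_\sigma m(\sigma)\delta_\sigma\leq dV\mu(t)/(\xi\alpha\beta)$, and \eqref{e:sob} applied to $w$ gives
\begin{equation}\label{e:level}
y(t):=\sum_Km(K)\,(u_K-t)^+\ \leq\ c\,\mu(t)^{\frac{d+1}{d}},\qquad c=\frac{d\,C_S\,V}{\xi\alpha\beta}.
\end{equation}

\smallskip
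\emph{Step 2: Integration.}
Let $T=\max_Ku_K$. We may assume that $T>0$. The function $y$ is continuous and piecewise affine, with $y'=-\mu$. It is positive on $[0,T)$ and vanishes at $T$. Except at finitely many points of $(0,T)$, inequality \eqref{e:level} therefore reads
\[
1\ \leq\ c^{\frac d{d+1}}\,\mu\,y^{-\frac d{d+1}}\ =\ -(d+1)\,c^{\frac d{d+1}}\,\big(y^{\frac1{d+1}}\big)'.
\]
Integrating over $(0,T)$ and using \eqref{e:level} at $t=0$, we conclude that
\[
T\ \leq\ (d+1)\,c^{\frac d{d+1}}\,y(0)^{\frac1{d+1}}\ \leq\ (d+1)\,c\,m(\Omega)^{1/d}\ =\ \Lambda.\qedhere
\]
\end{proof}

\begin{rema}\label{r:sharp}
The linear growth of $\Lambda$ with $V/\alpha$ cannot be improved. Take $\Omega=(0,1)^d$, $\Gamma_D=\{x_1=0\}$, $f^D=1$, $a=\alpha$ and $\bU=(\pm V,0,\dots,0)$. On a uniform Cartesian mesh, all the Scharfetter-Gummel fluxes vanish for $f_K^\infty=\exp(\pm V(\bx_K)_1/\alpha)$. Here $\xi=1/2$, and one can let $\beta\to1$ as the mesh is refined.
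\end{rema}

\subsection{Entropy dissipation and long-time behavior}

Let $\phi$ be convex and differentiable on $(0,\infty)$, with $\phi(1)=\phi'(1)=0$, and let $\phi(0)\in[0,\infty]$ be its limit at $0$. The main example is $\phi_2(x)=(x-1)^2$. We set $h^n=f^n/f^\infty$, which equals $1$ at the Dirichlet nodes, and $p_{K,\sigma}=q_{K,\sigma}f_K^\infty$. The relative $\phi$-entropy and its dissipation are
\[
H_\phi^n=\sum_Km(K)\,f_K^\infty\,\phi(h_K^n),\qquad
D_\phi^n=\sum_\sigma\min(p_{K,\sigma},p_{L,\sigma})\,(h_K^n-h_L^n)\big(\phi'(h_K^n)-\phi'(h_L^n)\big).
\]
These are the quantities of \cite{CH}, where the minimum is written $\tau_\sigma a_\sigma f^\infty_{B,\sigma}$. We can now state and prove \cite[Theorem~2.7]{CH}.

\begin{theo}\label{theo:fpe}
Assume \eqref{h:mesh}--\eqref{h:B}. Let $m^\infty$ and $M^\infty$ be positive lower and upper bounds for $(f_K^\infty)_{K\in\T}$, for instance the mesh-independent ones given by \eqref{e:bounds}. For every non-negative $(f_K^0)_{K\in\T}$, the scheme \eqref{e:scheme} has a unique solution, which is positive for $n\geq1$. For all $n\geq0$, all $K\in\T$ and all $\phi$ as above,
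\begin{equation}\label{e:linf}
m^\infty\min\Big(1,\min_{L\in\T}\frac{f_L^0}{f_L^\infty}\Big)\ \leq\ f_K^n\ \leq\ M^\infty\max\Big(1,\max_{L\in\T}\frac{f_L^0}{f_L^\infty}\Big)
\end{equation}
and
\begin{equation}\label{e:entropy}
\frac{H_\phi^{n+1}-H_\phi^n}{\Delta t}+D_\phi^{n+1}\ \leq\ 0.
\end{equation}
If moreover $\Delta t\leq k$, then
\begin{equation}\label{e:decay}
H_{\phi_2}^n\leq H_{\phi_2}^0\,e^{-\kappa t^n}\qquad\text{and}\qquad
\|f^n-f^\infty\|_{L^1}^2\leq\|f^\infty\|_{L^1}\,H_{\phi_2}^0\,e^{-\kappa t^n},
\end{equation}
where
\[
\kappa=\frac1k\ln(1+k\nu),\qquad\nu=\frac{\xi\,\alpha\,\beta\,m^\infty}{C_P\,M^\infty}.
\]
\end{theo}

\begin{rema}
This is the rate of \cite[Remark~2.8]{CH}. With the bounds \eqref{e:bounds} it becomes explicit in terms of the data, since then $m^\infty/M^\infty=e^{-2\Lambda}\,m^D/M^D$.
\end{rema}

\begin{proof}
There is one step for each of the three estimates.

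\smallskip
\emph{Step 1: Well-posedness and uniform bounds.}
Existence, uniqueness and positivity follow by induction from Lemma~\ref{l:min} with $\lambda=1/\Delta t$. Let $c_-=\min(1,\min_Kh_K^0)$ and $c_+=\max(1,\max_Kh_K^0)$. Both $f^n-c_-f^\infty$ and $c_+f^\infty-f^n$ solve \eqref{e:scheme} with non-negative initial and Dirichlet values. By the same lemma they stay non-negative, which proves \eqref{e:linf}.

\smallskip
\emph{Step 2: Entropy inequality.}
Write $f=f^{n+1}$ and $h=h^{n+1}$. Let $\psi(x)=x\phi'(x)-\phi(x)$, and for $x,y>0$ let
\[
R(x,y)\ =\ x\big(\phi'(x)-\phi'(y)\big)-\big(\psi(x)-\psi(y)\big)\ =\ \phi(x)-\phi(y)-\phi'(y)(x-y)\ \geq\ 0.
\]
Since $F_{K,\sigma}(f)=p_{K,\sigma}h_K-p_{L,\sigma}h_L$ and $F_{K,\sigma}(f^\infty)=p_{K,\sigma}-p_{L,\sigma}$, on each edge we have
\begin{multline*}
F_{K,\sigma}(f)\big(\phi'(h_K)-\phi'(h_L)\big)-F_{K,\sigma}(f^\infty)\big(\psi(h_K)-\psi(h_L)\big)\\
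=\ p_{K,\sigma}R(h_K,h_L)+p_{L,\sigma}R(h_L,h_K).
\end{multline*}
We sum this identity over the edges. Both $\phi'(h)$ and $\psi(h)$ belong to $\X_0$, so \eqref{e:sbp} applies, and the second term on the left sums to zero because $\A f^\infty=0$. Together with the convexity of $\phi$ and the scheme, this gives
\begin{equation}\label{e:prod}
\frac{H_\phi^n-H_\phi^{n+1}}{\Delta t}\ \geq\ \sum_K\phi'(h_K)\,(\A f)_K\ =\ \sum_\sigma\Big(p_{K,\sigma}R(h_K,h_L)+p_{L,\sigma}R(h_L,h_K)\Big).
\end{equation}
As $R\geq0$ and $R(x,y)+R(y,x)=(x-y)(\phi'(x)-\phi'(y))$, the last sum is at least $D_\phi^{n+1}$. This proves \eqref{e:entropy}.

\smallskip
\emph{Step 3: Exponential decay.}
For $\phi=\phi_2$ we have $R(x,y)=(x-y)^2$. At least one end of each edge is a cell, so $p_{K,\sigma}+p_{L,\sigma}\geq\alpha\beta m^\infty\tau_\sigma$ by \eqref{e:q}. From \eqref{e:prod} and \eqref{e:poinc} applied to $h-1$, we obtain
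\[
\frac{H_{\phi_2}^n-H_{\phi_2}^{n+1}}{\Delta t}\ \geq\ \alpha\beta m^\infty\sum_\sigma\tau_\sigma(h_K-h_L)^2\ \geq\ \frac{\xi\alpha\beta m^\infty}{C_P}\,\|h-1\|_{L^2}^2\ \geq\ \nu\,H_{\phi_2}^{n+1}.
\]
Thus $H_{\phi_2}^n\leq(1+\nu\Delta t)^{-n}H_{\phi_2}^0$. By concavity, $\ln(1+\nu\Delta t)\geq\kappa\Delta t$ when $\Delta t\leq k$, which gives the first estimate in \eqref{e:decay}. The second one follows from the Cauchy-Schwarz inequality $\|f^n-f^\infty\|_{L^1}^2\leq\|f^\infty\|_{L^1}H_{\phi_2}^n$.
\end{proof}

\section{Porous medium equations}\label{sec:pme}

The other decay result of \cite{CH}, Theorem~3.2 there, concerns the equation $\partial_tf=\Delta f^r$ with $r>1$ and the same boundary conditions. Its original proof is already brief, and we keep its strategy. We only observe that the two elementary inequalities whose proofs are omitted in \cite{CH} are immediate once the entropy density is written as an integral.

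\subsection{Numerical scheme}
Let $\A_0$ be the operator $\A$ with $q_{K,\sigma}=q_{L,\sigma}=\tau_\sigma$, that is the two-point discretization of $-\Delta$. The scheme and its steady version are
\begin{equation}\label{e:pme}
m(K)\,\frac{f_K^{n+1}-f_K^n}{\Delta t}+\big(\A_0(f^{n+1})^r\big)_K=0,\qquad\big(\A_0(f^\infty)^r\big)_K=0,
\end{equation}
for $K\in\T$, with Dirichlet values $f^D_\sigma\geq m^D>0$. Since $\A_0$ vanishes on constants, Lemma~\ref{l:min} applied to $(f^\infty)^r-(m^D)^r$ shows that there is a unique non-negative steady state, and that $f^\infty\geq m^D$.

\subsection{Exponential decay}
Following \cite{BLMV,CH}, we set $v^n=(f^n)^r-(f^\infty)^r\in\X_0$ and
\[
G(x,b)=\int_b^x(s^r-b^r)\,\dd s,\qquad
\mathcal N^n=\sum_Km(K)\,G(f_K^n,f_K^\infty),\qquad
\mathcal D^n=\sum_\sigma\tau_\sigma(v_K^n-v_L^n)^2.
\]

\begin{theo}\label{theo:pme}
Assume \eqref{h:mesh}, and let $(f^n)_{n\geq0}$ be a non-negative solution of \eqref{e:pme}. Then $\mathcal N^{n+1}-\mathcal N^n\leq-\Delta t\,\mathcal D^{n+1}$ for all $n\geq0$. If $\Delta t\leq k$, then
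\[
\frac{\|f^n-f^\infty\|_{L^{r+1}}^{r+1}}{r+1}\ \leq\ \mathcal N^n\ \leq\ \mathcal N^0e^{-\lambda t^n},\qquad
\lambda=\frac1k\ln\Big(1+k\,\frac{\xi\,(m^D)^{r-1}}{C_P}\Big).
\]
\end{theo}

\begin{proof}
By the convexity of $G(\cdot,b)$, \eqref{e:pme} and \eqref{e:sbp},
\[
\mathcal N^{n+1}-\mathcal N^n\ \leq\ -\Delta t\sum_Kv_K^{n+1}(\A_0v^{n+1})_K\ =\ -\Delta t\,\mathcal D^{n+1}.
\]
For $s\geq0$ and $b>0$ we have $|s^r-b^r|\geq|s-b|\max(s,b)^{r-1}$, which is at least $|s-b|^r$ and at least $b^{r-1}|s-b|$. The integrand of $G$ being increasing, it follows that
\[
\frac{|x-b|^{r+1}}{r+1}\ \leq\ G(x,b)\ \leq\ (x-b)(x^r-b^r)\ \leq\ b^{1-r}(x^r-b^r)^2.
\]
The lower bound on $G$ gives the $L^{r+1}$ estimate. The upper bound and \eqref{e:poinc} give $\xi(m^D)^{r-1}\mathcal N^{n+1}\leq C_P\,\mathcal D^{n+1}$, and we conclude as in Step~3 of the proof of Theorem~\ref{theo:fpe}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

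The results of \cite{CH} on $B$-schemes, including the mesh-independent bounds on the steady state, follow from the summation by parts formula \eqref{e:sbp} and the Sobolev inequality \eqref{e:sob}. The fluxes enter the proof only through \eqref{e:q}, and the shape of the cells only through \eqref{e:vol}. In particular, the orthogonality of the mesh and the regularity of $B$, which matter for consistency, are not needed for the long-time behavior. The drift-diffusion systems explored numerically in \cite{CH} are outside the scope of this argument, since their advection field depends on the solution.

\begin{thebibliography}{99}

\bibitem{AFP}
L.~Ambrosio, N.~Fusco and D.~Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

\bibitem{BCF}
M.~Bessemoulin-Chatard, C.~Chainais-Hillairet and F.~Filbet,
On discrete functional inequalities for some finite volume schemes,
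\emph{IMA J. Numer. Anal.} 35 (2015), 1125--1149.

\bibitem{BLMV}
T.~Bodineau, J.~Lebowitz, C.~Mouhot and C.~Villani,
Lyapunov functionals for boundary-driven nonlinear drift-diffusion equations,
\emph{Nonlinearity} 27 (2014), 2111--2132.

\bibitem{CCHK}
C.~Canc\`es, C.~Chainais-Hillairet, M.~Herda and S.~Krell,
Large time behavior of nonlinear finite volume schemes for convection-diffusion equations,
\emph{SIAM J. Numer. Anal.} 58 (2020); arXiv:1911.04962.

\bibitem{CD}
C.~Chainais-Hillairet and J.~Droniou,
Finite-volume schemes for noncoercive elliptic problems with Neumann boundary conditions,
\emph{IMA J. Numer. Anal.} 31 (2011), 61--85.

\bibitem{CH}
C.~Chainais-Hillairet and M.~Herda,
Large-time behaviour of a family of finite volume schemes for boundary-driven convection-diffusion equations,
\emph{IMA J. Numer. Anal.} 40 (2020); arXiv:1810.01087. Statements are numbered as in the arXiv version.

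\bibitem{CH2}
C.~Chainais-Hillairet and M.~Herda,
$L^\infty$ bounds for numerical solutions of noncoercive convection-diffusion equations,
in \emph{Finite Volumes for Complex Applications IX}, Springer, 2020; arXiv:1912.05366.

\bibitem{CMV}
C.~Chainais-Hillairet, B.~Merlet and A.~F.~Vasseur,
Positive lower bound for the numerical solution of a convection-diffusion equation,
in \emph{Finite Volumes for Complex Applications VIII}, Springer, 2017.

\bibitem{Droniou}
J.~Droniou,
Non-coercive linear elliptic problems,
\emph{Potential Anal.} 17 (2002), 181--203.

\bibitem{EGH}
R.~Eymard, T.~Gallou\"et and R.~Herbin,
Finite volume methods,
in \emph{Handbook of Numerical Analysis}, Vol.~VII, North-Holland, 2000, 713--1020.

\bibitem{FH}
F.~Filbet and M.~Herda,
A finite volume scheme for boundary-driven convection-diffusion equations with relative entropy structure,
\emph{Numer. Math.} 137 (2017), 535--577.

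\bibitem{Jungel}
A.~J\"ungel,
\emph{Entropy Methods for Diffusive Partial Differential Equations},
Springer, 2016.

\bibitem{KMS}
I.~Karatzas, J.~Maas and W.~Schachermayer,
Trajectorial dissipation and gradient flow for the relative entropy in Markov chains,
arXiv:2005.14177.

\bibitem{LU}
O.~A.~Ladyzhenskaya and N.~N.~Ural'tseva,
\emph{Linear and Quasilinear Elliptic Equations},
Academic Press, 1968.

\bibitem{MMP}
P.~Michel, S.~Mischler and B.~Perthame,
General relative entropy inequality: an illustration on growth models,
\emph{J. Math. Pures Appl.} 84 (2005), 1235--1260.

\bibitem{Moser}
J.~Moser,
On Harnack's theorem for elliptic differential equations,
\emph{Comm. Pure Appl. Math.} 14 (1961), 577--591.

\end{thebibliography}

\end{document}
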